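\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pp}{P^{\perp}}
\newcommand{\trh}{\operatorname{tr}_{\hbar}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Correlation energy in the random phase approximation]
{Correlation energy in the random phase approximation: Optimal auxiliary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we determine how accurately the correlation energy of the random
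phase approximation can be computed with $M$ auxiliary functions. For a
closed-shell molecule or periodic cell with $N$ electrons, the smallest possible
error is asymptotic to $2N^2/(9\pi^2M)$, whatever the potential, and a bound of
order $1/M$ holds uniformly in the spectral gap, with explicit dependence on the
size of the system. The leading errors for plane waves and for dielectric
eigenpotentials are found as well. In the case of plane waves this proves the
extrapolation law of Harl and Kresse, and its counterpart for the $GW$
self-energy is also established.
\end{abstract}

\maketitle

\section{Introduction}

Given a molecule or a periodic cell described by a one-particle Schr\"odinger
operator, in this paper we determine the error which is made when its
correlation energy in the random phase approximation (RPA) is computed in a
finite auxiliary basis. This energy is a frequency integral of the logarithm of
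a regularised determinant of the density response operator, see \cite{RRJS} for
a survey. In a computation the response operator is compressed to a space of
finite dimension $M$, and the slow convergence in $M$ is one of the main
limitations of the method.

Harl and Kresse \cite{HK} suggested that for plane waves the error is
proportional to $1/M$, and extrapolation by this law has become standard. The
law was derived for the homogeneous electron gas by Gulans \cite{Gu}.
Klime\v{s}, Kaltak and Kresse \cite{KKK} obtained its coefficient for general
densities, and a similar law for the $GW$ self-energy. Their calculation is
formal: it retains only the second order in the interaction and replaces the
high-lying orbitals by plane waves.

Bases adapted to the system are also in use. One takes the leading eigenvectors
of the dielectric operator, either at frequency zero \cite{WGG,GG} or at each
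frequency separately \cite{NG}. The decay of the eigenvalues was studied
numerically in \cite{WLGG}, and the number of eigenvectors needed is expected to
be proportional to the size of the system \cite[Section III.C]{NG}. Since the
error is always nonnegative \cite{EYF}, one can also try to minimise it over the
basis, as was done numerically for atoms in \cite{Pe}. This leaves three
questions: whether the $1/M$ law is true, how much can be gained by the best
choice of basis, and whether a basis of linear size suffices.

On the mathematical side, Canc\`es, Gontier and Stoltz \cite{CGS} set up an
operator framework for the $GW$ method. Dupuy and Thicke \cite{DT} proved that
the response operator of a molecule is Hilbert--Schmidt and that its RPA energy
is finite. We know of no previous proof of a rate of convergence for an
inhomogeneous system. Related results concern the many-body Schr\"odinger
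equation itself: Sobolev \cite{So} found the eigenvalue asymptotics of the
one-particle density matrix, and Berry, Tikku, Simon and Babbush \cite{BTSB}
recently gave an $O(1/M)$ upper bound for the error of the ground state energy in
plane-wave and grid bases. Here we answer the three questions above.

To state the results we fix the setting, in atomic units. Let $\Gamma\subset\R^3$
be a lattice, and let $X$ be either $\R^3$ or a torus $\R^3/\ell\Gamma$ with
$\ell\in\mathbb N$. In both cases $X$ is tiled by translates $\Omega_j$ of a
fixed fundamental parallelepiped of $\Gamma$. We write $p=-i\nabla$ and consider
\[
h=\tfrac12|p|^2+V\quad\text{on }L^2(X),\qquad \sup_j\|V\|_{L^2(\Omega_j)}\le b,
\]
with $V$ real. Coulomb singularities are thus allowed. We assume throughout that
the spectrum of $h$ begins with eigenvalues $\eps_1\le\dots\le\eps_n\le b$,
counted with multiplicity, and that the rest of it lies in
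$[\eps_n+\gamma,\infty)$ for some $\gamma>0$. Let $\varphi_1,\dots,\varphi_n$ be
corresponding real orthonormal eigenfunctions, and let $Q$ be the projection onto
their orthogonal complement. Each orbital is doubly occupied, so the number of
electrons and the density are
\[
N=2n,\qquad \rho=2\sum_{i=1}^n\varphi_i^2 .
\]
We measure the size of the system by
\[
\cA:=\sum_j\Big(\int_{\Omega_j}\rho\,dx\Big)^{1/3}.
\]
On $\R^3$ this is finite, because eigenfunctions of discrete eigenvalues decay
exponentially \cite[Section C.3]{Si}.

The Coulomb operator is $v=4\pi|p|^{-2}$. On a torus, negative powers of $|p|$
are taken to vanish on constants. The response operator at imaginary frequency
$i\omega$, $\omega\ge0$, is
\begin{equation}\label{EQ:Pi}
\Pi(\omega)=4\sum_{i=1}^n v^{1/2}\varphi_i\,
\frac{Q(h-\eps_i)}{(h-\eps_i)^2+\omega^2}\,\varphi_i\,v^{1/2}\ \ge0,
\end{equation}
and $1+\Pi(\omega)$ is the dielectric operator. With $F(t):=t-\log(1+t)$, the RPA
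correlation energy is
\[
E=-\frac1{2\pi}\int_0^\infty\Tr F(\Pi(\omega))\,d\omega .
\]
Using auxiliary functions $\eta_1,\dots,\eta_M$, that is, density fitting in the
Coulomb metric, means replacing $\Pi$ by $P\Pi P$, where $P$ is the orthogonal
projection onto the span of the $v^{1/2}\eta_m$. We denote the resulting energy
by $E(P)$ and put
\[
\Delta(P):=E(P)-E,\qquad \Delta_M:=\inf_{\rank P\le M}\Delta(P).
\]
Only the auxiliary space is truncated here. The unoccupied states are treated
exactly, which is the aim of the methods in \cite{WGG,NG,Pe}.

A short form of our results reads as follows.

\begin{thm}\label{THM:main}
For every system as above,
\[
\lim_{M\to\infty}M\Delta_M=\frac{2N^2}{9\pi^2}.
\]
Moreover, $\Delta_M\le C\cA^2/M$ for all $M\ge1$, where $C$ depends only on $b$
and $\Gamma$.
\end{thm}

Thus no auxiliary basis converges faster than $1/M$, and the best constant
depends on the system only through the number of electrons. It is the constant
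which appears in \cite[(11)]{KKK} for plane waves in the homogeneous gas. Theorem
\ref{THM:main} combines Theorems \ref{THM:uniform} and \ref{THM:optimal}, where
we also give an explicit basis which attains the limit.

The bases in common use have the right order, but for nonconstant $\rho$ they do
not have the best constant. Plane waves with $|p|\le K$ give the error
\[
\Big(\frac43+o(1)\Big)K^{-3}\int_X\rho^2\,dx ,
\]
as predicted in \cite{KKK} (Corollary \ref{COR:pw}). The eigenvalues of $\Pi(0)$
obey a Weyl law with exponent $4/3$, and for the basis of its eigenvectors $N^2$
has to be replaced by $\int\rho^{3/4}\int\rho^{5/4}$ (Corollary
\ref{COR:static}). A basis which is allowed to change with the frequency improves
the constant, but not the order (Corollary \ref{COR:dynamic}).

Several known techniques enter the proofs. We factorise the discarded part of
$\Pi(\omega)$ into a Hilbert--Schmidt operator and a smoothing operator, the
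regularity of the kernel being used in one variable at a time. This is the method
by which O'Brien \cite{OB} and Delgado and Ruzhansky \cite{DR} obtained criteria
for Schatten classes. Here it controls the low frequencies. The smoothing factor
is estimated by the piecewise polynomial approximation of Birman and Solomyak
\cite{BS}. The constants are computed with coherent states, following Berezin
\cite{Be}, as in Szeg\H{o} type limit theorems, see also \cite{LS}.

In Section \ref{SEC:response} we prove Schatten norm estimates for the response
operator and the trace inequalities which relate them to $\Delta(P)$. The uniform
bound is proved in Section \ref{SEC:uniform}, and the asymptotic formulae in
Section \ref{SEC:asymptotics}. Section \ref{SEC:GW} deals with the $GW$
self-energy.

\section{Schatten estimates for the response operator}\label{SEC:response}

We begin with some notation and elementary bounds. The letter $C$ denotes
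constants which depend only on $b$ and $\Gamma$, while $C_*$ may depend on the
whole system, in particular on $N$ and $\gamma$. We write $\|\cdot\|_{S_2}$ for
the Hilbert--Schmidt norm, and $\lambda_1(T)\ge\lambda_2(T)\ge\dots$ for the
eigenvalues of a compact operator $T\ge0$. By $P_M(T)$ we mean the projection
onto the span of any $M$ orthonormal eigenvectors belonging to
$\lambda_1(T),\dots,\lambda_M(T)$. All projections are orthogonal, and
$\Pp=1-P$.

By Sobolev's inequality on each cell, $V$ is $|p|^2$-bounded with relative bound
zero, with constants depending only on $b$ and $\Gamma$. Hence $h$ is
self-adjoint on $H^2(X)$, $h\ge-C$, and the usual global and interior elliptic
estimates hold uniformly. In particular $\|\varphi_i\|_{H^2}\le C$ and
\[
\|u\|_{H^2(\Omega_j)}\le C\big(\|u\|_{L^2(\Omega_j^*)}+\|hu\|_{L^2(\Omega_j^*)}\big),
\]
where $\Omega_j^*$ is the union of $\Omega_j$ and the cells touching it.

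Let $\{\psi_l\}$ be an orthonormal basis of the range of
$\Theta=\one(h\le b+1)$. Both $\Theta$ and $h\Theta$ map $L^2$ into
$H^2\subset L^\infty$ with norm at most $C$, so that
$\sum_l(|\psi_l(x)|^2+|h\psi_l(x)|^2)\le C$ by Bessel's inequality. It follows
that
\begin{equation}\label{EQ:local}
\|\rho\|_\infty\le C,\qquad \sum_l\|\psi_l\|^2_{H^2(\Omega_j)}\le C .
\end{equation}
The numbers $a_j:=\sum_i\|\varphi_i\|^2_{H^2(\Omega_j)}$ satisfy
$a_j\le C\int_{\Omega_j^*}\rho$, and therefore
\begin{equation}\label{EQ:aj}
a_j\le C,\qquad \sum_ja_j^{1/3}\le C\cA,\qquad 2\le N\le C\cA .
\end{equation}
We will also use that $\|\varphi\psi\|_{H^m}\le C\|\varphi\|_{H^2}\|\psi\|_{H^m}$
for $m=1,2$, on each cell and on $X$.

Let $D_i$ be the restriction of $h-\eps_i$ to $\Ran Q$, and let
$D=\bigoplus_iD_i\ge\gamma$ on $(\Ran Q)^n$. The global elliptic estimates and
duality give
\begin{equation}\label{EQ:elliptic}
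\begin{split}
\|(D_i+1)^{-m/2}Q\psi\|_{H^m}&\le C\|\psi\|\qquad(m=1,2),\\
\|(D_i+1)^{-1/2}Q\psi\|&\le C\|\psi\|_{H^{-1}}.
\end{split}
\end{equation}
For $f\in L^2(X)$ the function $u=|p|^{-1}f$ lies in $L^6$ and satisfies
$\|\nabla u\|\le\|f\|$. For a measurable set $Y\subset X$ we can therefore define
a bounded operator $B_Y:L^2(X)\to(\Ran Q)^n$ by
\[
B_Yf=\sqrt{8\pi}\,\big(Q\one_Y\varphi_i|p|^{-1}f\big)_{i=1}^n .
\]
With $B:=B_X$, formula \eqref{EQ:Pi} becomes
\[
\Pi(\omega)=2B^*D(D^2+\omega^2)^{-1}B .
\]

\begin{lem}\label{LEM:basic}
We have
\begin{align}
\|(D+\omega)^{-1/2}B\|_{S_2}^2&\le CN\omega^{-1/2}&&(\omega\ge1),\label{EQ:HS1}\\
\|(D+1)^{-1/2}B_Y\|_{S_2}^2&\le C\int_Y\rho\,dx,\label{EQ:HS2}\\
\|\Pi(\omega)\|&\le4\pi\|\rho\|_\infty\,\omega^{-2}&&(\omega>0).\label{EQ:fsum}
\end{align}
Consequently $\Pi(\omega)$ is trace class for all $\omega\ge0$, we have
\begin{equation}\label{EQ:large}
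\Tr\Pi(\omega)\le CN\omega^{-1/2},\qquad
\|\Pi(\omega)\|_{S_2}^2\le CN\omega^{-5/2}\qquad(\omega\ge1),
\end{equation}
and $|E|\le CN$.
\end{lem}

\begin{proof}
Let $\nu$ be the measure $(2\pi)^{-3}dk$ if $X=\R^3$, and $|X|^{-1}$ times the
counting measure on the nonzero points of the dual lattice if $X$ is a torus. A
ball of radius $R$ has $\nu$-measure at most $CR^3$ if it is centred at the
origin or if $R\ge1$. For a bounded operator $S$, Plancherel's theorem gives
\begin{equation}\label{EQ:HSformula}
\|S\varphi|p|^{-1}\|_{S_2}^2=\int|k|^{-2}\|S(\varphi e^{ik\cdot x})\|^2\,d\nu(k).
\end{equation}
By \eqref{EQ:elliptic} and Peetre's inequality,
\begin{equation}\label{EQ:Peetre}
\|(D_i+1)^{-1/2}Q(\varphi_ie^{ik\cdot x})\|^2
\le C\|\varphi_ie^{ik\cdot x}\|^2_{H^{-1}}\le C|k|^{-2}.
\end{equation}
So the left hand side of \eqref{EQ:HS1} is at most
$CN\int|k|^{-2}\min(\omega^{-1},|k|^{-2})\,d\nu$, which proves \eqref{EQ:HS1}.
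In the same way the left hand side of \eqref{EQ:HS2} is at most
\[
C\sum_i\|\one_Y\varphi_i\|^2\,\sup_{k'}\int\frac{d\nu(k)}{|k|^2(1+|k+k'|^2)} .
\]
The supremum is at most $C$, since for $|k|>1$ the integrand is bounded by
$|k|^{-4}+(1+|k+k'|^2)^{-2}$.

The bound \eqref{EQ:fsum} comes from the classical $f$-sum rule. If
$u=|p|^{-1}f$ is smooth and compactly supported, then
\[
\langle Qu\varphi_i,(h-\eps_i)Qu\varphi_i\rangle
=\frac12\int\varphi_i^2|\nabla u|^2dx
-\sum_{l=1}^n(\eps_l-\eps_i)|\langle\varphi_l,u\varphi_i\rangle|^2 .
\]
The last terms cancel when summed over $i$, because the orbitals are real. Thus
$\|D^{1/2}Bf\|^2=2\pi\int\rho|\nabla u|^2$. By density,
$\|D^{1/2}B\|^2\le2\pi\|\rho\|_\infty$, and \eqref{EQ:fsum} follows.

Since $D\ge\gamma$, \eqref{EQ:HS1} shows that $\Pi(\omega)$ is trace class. The
inequalities $2t/(t^2+\omega^2)\le3/(t+\omega)$ and
$\|\Pi\|_{S_2}^2\le\|\Pi\|\Tr\Pi$ give \eqref{EQ:large}. Finally,
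$F(t)\le\min(t,t^2/2)$ and
\[
\int_0^1\Pi(\omega)\,d\omega=2B^*\arctan(D^{-1})B\le CB^*(D+1)^{-1}B,
\]
so $|E|\le CN$ by \eqref{EQ:HS1} and \eqref{EQ:large}.
\end{proof}

The next lemma is the factorisation mentioned in the introduction. We write
$\Pi=\Pi_{\rm lo}+\Pi_{\rm hi}$, where the two terms are obtained by inserting
$\one(D\le1)$ and $\one(D>1)$ between $B^*$ and $B$. For a projection $P$ we put
\[
\sigma(P):=\|(D+1)^{-1/2}B\Pp\| .
\]

\begin{lem}\label{LEM:factor}
For every projection $P$ and every $\omega>0$,
\[
\|\Pi_{\rm hi}(\omega)\Pp\|_{S_2}^2\le CN\sigma(P)^2\omega^{-1/2},\qquad
\|\Pi(\omega)\Pp\|_{S_2}^2\le C_*\sigma(P)^2\omega^{-1/2}.
\]
\end{lem}

\begin{proof}
We have
\[
\Pi_{\rm hi}(\omega)\Pp=
\Big(2B^*\,\frac{\one(D>1)D(D+1)^{1/2}}{D^2+\omega^2}\Big)
\Big((D+1)^{-1/2}B\Pp\Big).
\]
The second factor has norm $\sigma(P)$. For $t\ge1$,
\[
\frac{t(t+1)^{1/2}}{t^2+\omega^2}\le C(t+\omega+1)^{-1/2},
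\]
so by \eqref{EQ:HS1} the squared Hilbert--Schmidt norm of the first factor is at
most $CN(\omega+1)^{-1/2}$. For $t\ge\gamma$ the same inequality holds with
$C_*$, which gives the second bound.
\end{proof}

For a trace class operator $T\ge0$ let $\Phi_P(T):=\Tr F(T)-\Tr F(PTP)$, so that
\[
\Delta(P)=\frac1{2\pi}\int_0^\infty\Phi_P(\Pi(\omega))\,d\omega .
\]
In the following lemma the first inequality is Berezin's, and
\eqref{EQ:second} is of the type considered by Laptev and Safarov \cite{LS}.

\begin{lem}\label{LEM:trace}
Let $S,T\ge0$ be trace class, and let $P$ be a projection. Then
\begin{gather}
\Tr\Pp F(T)\le\Phi_P(T)\le2\Tr\Pp F(T),\label{EQ:twosided}\\
\frac{\|T\Pp\|_{S_2}^2}{2(1+\|T\|)}\le\Tr\Pp F(T)\le\frac12\|T\Pp\|_{S_2}^2,
\label{EQ:quadratic}\\
\Phi_P(T)\le\frac12\|T\Pp\|_{S_2}^2+\frac12\|PT\Pp\|_{S_2}^2,\label{EQ:second}\\
\Phi_P(S+T)\le\Tr\Pp S+\|T\Pp\|_{S_2}^2 .\label{EQ:mixed}
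\end{gather}
\end{lem}

\begin{proof}
The function $F$ is convex and $F'(t)=t/(1+t)$, so that
$tF'(t)\le2F(t)\le t^2$. This gives \eqref{EQ:quadratic}. Jensen's inequality in
a basis of $\Ran P$ which diagonalises $PTP$ shows that
$\Tr F(PTP)\le\Tr PF(T)$, which is the lower bound in \eqref{EQ:twosided}.

Next let $u_k$ be an orthonormal eigenbasis of $T$ with eigenvalues $t_k$, and
let $c_k=\|\Pp u_k\|^2$. The operators $PTP$ and $T^{1/2}PT^{1/2}$ have the same
nonzero eigenvalues. Hence Jensen's inequality and convexity give
\[
\Tr F(PTP)\ge\sum_kF(t_k-c_kt_k)\ge\sum_k\big(F(t_k)-c_kt_kF'(t_k)\big),
\]
and the upper bound in \eqref{EQ:twosided} follows.

Write $T$ in blocks with respect to $\Ran P\oplus\Ran\Pp$, and put
$\widehat T=T_{22}-T_{21}(1+T_{11})^{-1}T_{12}$. Since
\[
\langle y,\widehat Ty\rangle=\min_{x\in\Ran P}
\big(\|x\|^2+\langle x+y,T(x+y)\rangle\big),
\]
we have $0\le\widehat T\le T_{22}$, and $\widehat T$ increases with $T$. From
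$\det(1+T)=\det(1+T_{11})\det(1+\widehat T)$ we obtain
\[
\Phi_P(T)=\Tr T_{22}-\Tr\log(1+\widehat T)
=\Tr F(\widehat T)+\Tr T_{21}(1+T_{11})^{-1}T_{12}.
\]
The last expression is at most $\frac12\|T_{22}\|_{S_2}^2+\|T_{12}\|_{S_2}^2$,
which is \eqref{EQ:second}. The middle expression and the monotonicity of
$\widehat T$ show that $\Phi_P(S+T)\le\Tr\Pp S+\Phi_P(T)$, whence
\eqref{EQ:mixed}.
\end{proof}

\begin{defn}
The \emph{correlation operator} is the positive trace class operator
\[
G:=\frac1{2\pi}\int_0^\infty F(\Pi(\omega))\,d\omega,\qquad\Tr G=-E .
\]
\end{defn}

Its leading eigenvectors are always optimal up to a factor of two:

\begin{prop}\label{PROP:G}
For every $M\ge1$,
\[
\sum_{k>M}\lambda_k(G)\le\Delta_M\le\Delta(P_M(G))\le2\sum_{k>M}\lambda_k(G).
\]
\end{prop}

\begin{proof}
Integrating \eqref{EQ:twosided} gives $\Tr\Pp G\le\Delta(P)\le2\Tr\Pp G$. By Ky
Fan's principle, $P_M(G)$ minimises $\Tr\Pp G$ among the projections of rank at
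most $M$.
\end{proof}

\section{Error bounds for large systems}\label{SEC:uniform}

Before stating the uniform bound we construct a trial basis. It consists
essentially of piecewise affine functions, on a mesh which is refined according
to the local density.

\begin{lem}\label{LEM:trial}
For every $s\ge1$ there is a projection $P$ with $\rank P\le C\cA s$ such that
\begin{align}
\|(D+1)^{-m/2}B\Pp\|&\le Cs^{-(m+1)/3}\qquad(m=1,2),\label{EQ:trial1}\\
\|\one(D\le1)B\Pp\|_{S_2}^2&\le C\cA s^{-4/3}.\label{EQ:trial2}
\end{align}
In particular,
\begin{equation}\label{EQ:order6}
\lambda_k(B^*D^{-2}B)\le C_*k^{-2}\qquad(k\ge1).
\end{equation}
\end{lem}

\begin{proof}
Let $J=\{j:\ sa_j^{1/3}\ge1\}$ and $Y=\bigcup_{j\in J}\Omega_j$. For $j\in J$ put
$n_j=\lceil s^{1/3}a_j^{1/9}\rceil$. By \eqref{EQ:aj},
\begin{equation}\label{EQ:nj}
\sum_{j\in J}n_j^3\le C\cA s,\qquad
a_jn_j^{-2(m+1)}\le Ca_j^{1/3}s^{-2(m+1)/3}\quad(m=1,2).
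\end{equation}
We divide each $\Omega_j$, $j\in J$, into $n_j^3$ equal cells similar to it. Let
$\mathcal N$ be the space of those $f\in L^2(X)$ for which $u=|p|^{-1}f$ is
orthogonal to the affine functions on every small cell. It is closed and has
codimension at most $C\cA s$.

Let $f\in\mathcal N$ and $\Psi\in H^m(\Omega_j)$. On each small cell we may
subtract an affine function from $\Psi$ without changing $\int u\Psi$. Applying
Poincar\'e's inequality to both factors, we get
\begin{equation}\label{EQ:Poincare}
\Big|\int_{\Omega_j}u\Psi\,dx\Big|
\le Cn_j^{-(m+1)}\|\nabla u\|_{L^2(\Omega_j)}\|\Psi\|_{H^m(\Omega_j)} .
\end{equation}

We first estimate $B_Y$ on $\mathcal N$. For $\eta\in(\Ran Q)^n$ let
$\zeta=(D+1)^{-m/2}\eta$ and $\Psi=\sum_i\varphi_i\overline{\zeta_i}$. Then
$\|\Psi\|^2_{H^m(\Omega_j)}\le Ca_j\sum_i\|\zeta_i\|^2_{H^m(\Omega_j)}$. Summing
\eqref{EQ:Poincare} over $J$ and using \eqref{EQ:nj}, \eqref{EQ:aj} and
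\eqref{EQ:elliptic}, we obtain
\[
|\langle\eta,(D+1)^{-m/2}B_Yf\rangle|\le Cs^{-(m+1)/3}\|\eta\|\,\|f\| .
\]
Furthermore $\one(D_i\le1)Q\le\Theta$. By \eqref{EQ:Poincare} with $m=1$,
\eqref{EQ:local} and \eqref{EQ:nj}, the squared Hilbert--Schmidt norm of
$\one(D\le1)B_Y$ on $\mathcal N$ is therefore at most
\begin{align*}
8\pi\sum_{i,l}\ \sup_{f\in\mathcal N,\,\|f\|\le1}
\Big|\int_Yu\varphi_i\overline{\psi_l}\,dx\Big|^2
&\le C\sum_{j\in J}n_j^{-4}\sum_{i,l}\|\varphi_i\psi_l\|^2_{H^1(\Omega_j)}\\
&\le C\sum_{j\in J}a_jn_j^{-4}\le C\cA s^{-4/3}.
\end{align*}

We now turn to $B_{X\setminus Y}$. For $j\notin J$ we have
$a_j\le s^{-2}a_j^{1/3}$, so \eqref{EQ:HS2} gives
\[
\|(D+1)^{-1/2}B_{X\setminus Y}\|_{S_2}^2\le C\cA s^{-2}.
\]
This bounds the contribution of $B_{X\setminus Y}$ to \eqref{EQ:trial2}. It also
shows that $(D+1)^{-1/2}B_{X\setminus Y}$ has norm at most $Cs^{-3/2}$ on the
orthogonal complement $\mathcal N'$ of its $\lceil\cA s\rceil$ leading right
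singular vectors. Hence \eqref{EQ:trial1} and \eqref{EQ:trial2} hold if $\Pp$ is
the projection onto $\mathcal N\cap\mathcal N'$. Finally, \eqref{EQ:order6}
follows from \eqref{EQ:trial1} with $m=2$ by the min-max principle, because
$D^{-2}\le C_*(D+1)^{-2}$.
\end{proof}

\begin{thm}\label{THM:uniform}
There is a constant $C$, depending only on $b$ and $\Gamma$, such that
\[
\Delta_M\le\Delta(P_M(G))\le\frac{C\cA^2}{M}\qquad\text{for all }M\ge1 .
\]
\end{thm}

\begin{rem}
On a torus $\cA\le C\ell^3$ by \eqref{EQ:local}. For a molecule whose density is
bounded by $c_1e^{-c_2d(x)}$, where $d(x)$ is the distance to the nearest
nucleus, $\cA$ is at most a constant, depending on $c_1$, $c_2$ and $\Gamma$,
times the number of nuclei. In both cases $O(1/\epsilon)$ auxiliary functions per
cell, or per atom, give an error of at most $\epsilon$ per cell, or per atom. The
constant does not involve $\gamma$, so closed-shell supercells of a metal are
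included.
\end{rem}

\begin{proof}[Proof of Theorem \ref{THM:uniform}]
By Proposition \ref{PROP:G} it suffices to bound $\Delta_M$. Let $C_1\cA s$ be
the bound for the rank in Lemma \ref{LEM:trial}. If $M<C_1\cA$, then
$\Delta_M\le|E|\le CN\le C\cA^2/M$. Otherwise we take the projection $P$ of that
lemma with $s=M/(C_1\cA)$. Since
$\int_0^\infty\Pi_{\rm lo}\,d\omega=\pi B^*\one(D\le1)B$, inequality
\eqref{EQ:mixed} gives
\[
\Delta(P)\le\frac12\|\one(D\le1)B\Pp\|_{S_2}^2
+\frac1{2\pi}\int_0^\infty\|\Pi_{\rm hi}(\omega)\Pp\|_{S_2}^2\,d\omega .
\]
The first term is at most $C\cA s^{-4/3}$. For $\omega\le s^{2/3}$ we use Lemma
\ref{LEM:factor} with $\sigma(P)^2\le Cs^{-4/3}$. For $\omega>s^{2/3}$ we use
\eqref{EQ:large} and $0\le\Pi_{\rm hi}\le\Pi$. Each part of the integral is at
most $CN/s$. Hence $\Delta(P)\le C\cA/s$, as required.
\end{proof}

\section{Asymptotics of the error}\label{SEC:asymptotics}

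From now on the system is fixed. We introduce an auxiliary parameter
$\hbar\in(0,1]$, which runs through a sequence tending to zero. We will see that
the error comes from momenta of order $\hbar^{-1}$ and frequencies of order
$\hbar^{-2}$, where $\hbar^{-3}$ is comparable to $M$.

Fix a real $\chi\in C_c^\infty(\R^3)$ with $\|\chi\|=1$. For
$z=(x,\xi)\in X\times\R^3$ let
\[
e_z(y)=\hbar^{-3/4}\chi\big(\hbar^{-1/2}(y-x)\big)e^{i\xi\cdot(y-x)/\hbar}.
\]
On a torus we take $\hbar$ so small that the support is embedded. Then
$\|e_z\|=1$, and Plancherel's theorem gives
$\int|\langle e_z,f\rangle|^2dz=(2\pi\hbar)^3\|f\|^2$. Hence, for $T\ge0$,
\[
\trh T:=(2\pi\hbar)^3\Tr T=\int\langle e_z,Te_z\rangle\,dz .
\]

\begin{defn}
Let $T$ be a family of operators depending on $\hbar$, and let $t$ be a function
on $X\times\R^3$. We write $T\rightsquigarrow t$ if $\|(T-t(z))e_z\|\to0$ locally
in measure. We write $T\approx t$ if $T\in S_2$, $t\in L^2$ and
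\[
d(T,t)^2:=\int\|(T-t(z))e_z\|^2dz\to0 .
\]
\end{defn}

Along subsequences, local convergence in measure gives convergence almost
everywhere. So Fatou's lemma and the dominated convergence theorem are available.
We also use the extended form of the latter: if $0\le f_\hbar\le g_\hbar$,
$f_\hbar\to f$, $g_\hbar\to g$ and $\int g_\hbar\to\int g<\infty$, then
$\int f_\hbar\to\int f$.

\begin{lem}\label{LEM:calculus}
\begin{enumerate}
\item[(i)] Let $S\rightsquigarrow s$ with $\sup_\hbar\|S\|<\infty$. Then
$T\rightsquigarrow t$ implies $ST\rightsquigarrow st$, and $T\approx t$ implies
$ST\approx st$.
\item[(ii)] If $T\approx t$, then $T\rightsquigarrow t$, $T^*\approx\bar t$ and
$\trh T^*T\to\int|t|^2$.
\item[(iii)] Let $T\rightsquigarrow t$ with $T$ self-adjoint and $t$ real. If a
bounded Borel function $g$ is continuous at $t(z)$ for almost every $z$, then
$g(T)\rightsquigarrow g(t)$.
\item[(iv)] If $0\le S\le T$, $S\rightsquigarrow s$, $T\rightsquigarrow t$ and
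$\trh T\to\int t<\infty$, then $\trh S\to\int s$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $(ST-st)e_z=S(T-t)e_z+t(S-s)e_z$ and dominated convergence.
For (ii), the expression
\[
d(T,t)^2=\trh T^*T-2\operatorname{Re}\int\bar t\,\langle e_z,Te_z\rangle\,dz+\int|t|^2dz
\]
does not change when $(T,t)$ is replaced by $(T^*,\bar t)$. The other claims in
(ii) follow from Chebyshev's inequality and the triangle inequality. In (iii),
the spectral measure of $T$ in the state $e_z$ concentrates at $t(z)$, since its
second moment about this point is $\|(T-t(z))e_z\|^2$. Part (iv) is extended
dominated convergence.
\end{proof}

Multiplication by a bounded continuous function $\varphi$ satisfies
$\varphi\rightsquigarrow\varphi(x)$. Moreover,
\begin{equation}\label{EQ:symbols}
|\hbar p|^2\rightsquigarrow|\xi|^2,\qquad
\hbar^2h\rightsquigarrow\tfrac12|\xi|^2,\qquad
Q\rightsquigarrow1,\qquad
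|\hbar p|^{-1}\rightsquigarrow|\xi|^{-1}.
\end{equation}
The first relation is obtained by differentiation. The second follows because
$\|Ve_z\|=O(\hbar^{-3/4})$, and the third because $e_z\to0$ weakly. For the last
one let $\xi\ne0$. On $\{|\hbar k|\le|\xi|/2\}$ the Fourier transform of $e_z$ is
uniformly $O(\hbar^\infty)$, and $|\hbar k|^{-2}$ has $\nu$-integral
$O(\hbar^{-3})$. So $|\hbar p|^{-1}$ may be replaced by a bounded continuous
function of $|\hbar p|^2$, and the argument for (iii) applies.

We now rescale the response operator. For $w\ge0$ let
\[
\Pi_\hbar(w):=\hbar^{-4}\Pi(w\hbar^{-2}),\qquad
\pi_w(z):=\frac{4\pi\rho(x)}{|\xi|^4/4+w^2}.
\]

\begin{prop}\label{PROP:symbol}
For every $w>0$ we have $\|\Pi_\hbar(w)\|\le Cw^{-2}$,
$\Pi_\hbar(w)\approx\pi_w$ and $\trh\Pi_\hbar(w)\to\int\pi_w$.
\end{prop}

\begin{proof}
The norm bound is \eqref{EQ:fsum}. Let $\theta(t)=(t_+/(t^2+w^2))^{1/2}$ and
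\[
T_i=\theta(\hbar^2(h-\eps_i))\,Q\varphi_i|\hbar p|^{-1},\qquad
t_i(z)=\theta(|\xi|^2/2)\,\varphi_i(x)|\xi|^{-1}.
\]
Then $\Pi_\hbar(w)=16\pi\sum_iT_i^*T_i$ and $\pi_w=16\pi\sum_it_i^2$. In
particular the $T_i$ are uniformly bounded. By \eqref{EQ:symbols} and Lemma
\ref{LEM:calculus} we have $T_i\rightsquigarrow t_i$.

Let $\nu_\hbar$ be the image of $(2\pi\hbar)^3\nu$ under $k\mapsto\hbar k$. These
measures converge vaguely to $d\xi$, and $\nu_\hbar(|\xi|\le R)\le CR^3$ for all
$R>0$. By \eqref{EQ:HSformula},
\[
\trh T_i^*T_i=\int|\xi|^{-2}
\big\|\theta(\hbar^2(h-\eps_i))Q(\varphi_ie^{i\xi\cdot x/\hbar})\big\|^2d\nu_\hbar(\xi).
\]
Since $\theta(t)^2\le C_w/(t+1)$ for $t\ge0$, \eqref{EQ:Peetre} bounds the
squared norm by $C_w\min(1,|\xi|^{-2})$. So small and large $|\xi|$ contribute
little, uniformly in $\hbar$. Omitting $Q$ can only increase the norm. Without
$Q$ the norm tends to $\theta(|\xi|^2/2)$, uniformly for bounded $\xi$, because
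\[
\big(\hbar^2(h-\eps_i)-\tfrac12|\xi|^2\big)(\varphi_ie^{i\xi\cdot x/\hbar})
=-i\hbar(\xi\cdot\nabla\varphi_i)e^{i\xi\cdot x/\hbar}.
\]
Thus $\limsup\trh T_i^*T_i\le\int t_i^2$, and by Fatou's lemma
$\trh T_i^*T_i\to\int t_i^2$. Extended dominated convergence, with the majorant
$2\|T_ie_z\|^2+2t_i^2$, now shows that $T_i\approx t_i$. By parts (ii) and (i) of
Lemma \ref{LEM:calculus}, $T_i^*T_i\approx t_i^2$.
\end{proof}

We put $G_\hbar:=\hbar^{-6}G$ and
\[
F_\hbar(w):=\hbar^{-8}F(\hbar^4\Pi_\hbar(w)),\qquad
\kappa(z):=\frac1{4\pi}\int_0^\infty\pi_w(z)^2\,dw=\frac{8\pi^2\rho(x)^2}{|\xi|^6},
\]
so that $G_\hbar=\frac1{2\pi}\int_0^\infty F_\hbar(w)\,dw$. In the new variables,
Lemma \ref{LEM:factor} and \eqref{EQ:large} read
\begin{equation}\label{EQ:majorant}
(2\pi\hbar)^3\|\Pi_\hbar(w)\Pp\|_{S_2}^2\le C_*
\begin{cases}\hbar^{-4}\sigma(P)^2\,w^{-1/2},&w>0,\\ w^{-5/2},&w\ge1.\end{cases}
\end{equation}
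We can now give the general asymptotic formula. It expresses the error as the
integral of $\kappa$ over the part of phase space which the basis misses.

\begin{thm}\label{THM:general}
Let $P=P_\hbar$ be projections with $P\rightsquigarrow\one_\Lambda$, where
$\Lambda\subset X\times\R^3$ is measurable. Assume one of the following
conditions:
\begin{enumerate}
\item[(a)] $\sigma(P)=O(\hbar^2)$;
\item[(b)] $\trh\Pp G_\hbar\to\int_{\Lambda^c}\kappa<\infty$.
\end{enumerate}
Then
\[
\lim_{\hbar\to0}\hbar^{-3}\Delta(P)=(2\pi)^{-3}\int_{\Lambda^c}\kappa\,dz .
\]
\end{thm}

\begin{rem}\label{REM:radial}
If $\Lambda=\{|\xi|<R(x)\}$, the limit equals $\frac43\int\rho^2R^{-3}dx$.
Suppose in addition that $|\Lambda|=1$ and that $R^3$ is proportional to
$\rho^\alpha$, so that $R^3=3\rho^\alpha/(4\pi\int\rho^\alpha)$. If $\hbar$ and
$M$ are related by
\begin{equation}\label{EQ:hM}
(2\pi\hbar)^3M=1,
\end{equation}
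the conclusion becomes
\[
M\Delta(P)\to\frac2{9\pi^2}\int_X\rho^\alpha dx\int_X\rho^{2-\alpha}dx .
\]
\end{rem}

\begin{proof}[Proof of Theorem \ref{THM:general}]
Let
\[
f_\hbar(w)=(2\pi\hbar)^3\hbar^{-8}\Phi_P(\hbar^4\Pi_\hbar(w)),\qquad
g_\hbar(w)=\trh\Pp F_\hbar(w).
\]
Then $(2\pi)^3\hbar^{-3}\Delta(P)=\frac1{2\pi}\int_0^\infty f_\hbar$ and
$\trh\Pp G_\hbar=\frac1{2\pi}\int_0^\infty g_\hbar$.

Fix $w>0$. Proposition \ref{PROP:symbol} and Lemma \ref{LEM:calculus} give, one
after the other,
\begin{equation}\label{EQ:blocks}
\Pp\Pi_\hbar(w)\approx\one_{\Lambda^c}\pi_w,\qquad
\Pi_\hbar(w)\Pp\approx\one_{\Lambda^c}\pi_w,\qquad
P\Pi_\hbar(w)\Pp\approx0 .
\end{equation}
Since $\|\hbar^4\Pi_\hbar(w)\|\to0$, inequalities
\eqref{EQ:twosided}--\eqref{EQ:second} show that $f_\hbar(w)$ and $g_\hbar(w)$
both tend to $\frac12\int_{\Lambda^c}\pi_w^2$.

It remains to integrate in $w$. We have $0\le f_\hbar\le2g_\hbar$. In case (a),
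\eqref{EQ:quadratic} and \eqref{EQ:majorant} bound $g_\hbar$ by a constant times
the integrable function $\min(w^{-1/2},w^{-5/2})$. In case (b) the integral of
$g_\hbar$ tends to the integral of its limit, and extended dominated convergence
applies.
\end{proof}

The first consequence is the law of Harl and Kresse, with the coefficient of
\cite{KKK}.

\begin{cor}\label{COR:pw}
Let $P^K=\one(|p|\le K)$. Then
\[
\lim_{K\to\infty}K^3\Delta(P^K)=\frac43\int_X\rho^2dx .
\]
On a torus, with $M=\rank P^K$, this means that
$M\Delta(P^K)\to\frac2{9\pi^2}|X|\int\rho^2$.
\end{cor}

\begin{proof}
With $\hbar=1/K$ we have $P^K\rightsquigarrow\one_{\{|\xi|<1\}}$. Multiplication
by $\varphi_i$ is bounded on $H^1$, hence on $H^{-1}$, and $|p|^{-1}(1-P^K)$ has
norm at most $K^{-2}$ from $L^2$ to $H^{-1}$. So $\sigma(P^K)=O(\hbar^2)$ by
\eqref{EQ:elliptic}, and Theorem \ref{THM:general} applies. On a torus,
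$\rank P^K\sim|X|K^3/(6\pi^2)$.
\end{proof}

For bases of eigenvectors we have to identify the set $\Lambda$. The families
$G_\hbar$ and $\Pi_\hbar(0)$ are not uniformly bounded, so we approximate them
from below. For the rest of this section $\hbar$ is given by \eqref{EQ:hM}.

\begin{lem}\label{LEM:eigen}
Let $T\ge0$ be a family of trace class operators, and let $t\ge0$ satisfy
$|\{t>y\}|=(y_0/y)^\beta$ for all $y>0$, where $y_0>0$ and $0<\beta<1$. Suppose
that for $0<\delta<1$ there are families $0\le T^\delta\le T$ such that
\[
T^\delta\rightsquigarrow t^\delta,\qquad\trh T^\delta\to\int t^\delta<\infty,
\qquad t^\delta\uparrow t\ \text{ as }\delta\downarrow0,
\]
and
\begin{equation}\label{EQ:remainder}
\lim_{\delta\to0}\ \limsup_{\hbar\to0}\ \trh\min(T-T^\delta,1)=0 .
\end{equation}
Then
\[
\lambda_M(T)\to y_0,\qquad P_M(T)\rightsquigarrow\one_{\{t>y_0\}},\qquad
\trh P_M(T)^\perp T\to\int_{\{t\le y_0\}}t\,dz .
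\]
\end{lem}

\begin{proof}
Let $q(y)=y/(1+y)$. As $\beta<1$, the function $q(t)$ is integrable. With
$W=T-T^\delta$ and the contraction $U=(1+T^\delta)^{-1/2}$ we have
\[
q(T)-q(T^\delta)=U\,q(UWU)\,U .
\]
This operator lies between $0$ and $1$, and its trace is at most
$\sum_kq(\lambda_k(W))\le\Tr\min(W,1)$. Therefore
\[
\int\|(q(T)-q(T^\delta))e_z\|^2dz\le\trh\big(q(T)-q(T^\delta)\big)\le\trh\min(W,1).
\]
By Lemma \ref{LEM:calculus}, $q(T^\delta)\rightsquigarrow q(t^\delta)$ and
$\trh q(T^\delta)\to\int q(t^\delta)$. Letting $\delta\to0$ and using
\eqref{EQ:remainder}, we find that $q(T)\rightsquigarrow q(t)$ and
$\trh q(T)\to\int q(t)$.

For $y>0$ the set $\{t=y\}$ is null. The operators $\one(T>y)$ and
$T\one(T\le y)$ are bounded functions of $q(T)$, each dominated by a multiple of
$q(T)$. Parts (iii) and (iv) of Lemma \ref{LEM:calculus} give
$\one(T>y)\rightsquigarrow\one_{\{t>y\}}$ and
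\[
\trh\one(T>y)\to(y_0/y)^\beta,\qquad
\trh T\one(T\le y)\to\int_{\{t\le y\}}t\,dz .
\]
Let $0<y_-<y_0<y_+$. By \eqref{EQ:hM}, for small $\hbar$ we have
$y_-<\lambda_M(T)\le y_+$ and $\one(T>y_+)\le P_M(T)\le\one(T>y_-)$. The three
claims follow on letting $y_\pm\to y_0$.
\end{proof}

We are now ready to find the optimal error.

\begin{thm}\label{THM:optimal}
As $M\to\infty$,
\[
\Delta_M\sim\Delta(P_M(G))\sim\frac{2N^2}{9\pi^2M}.
\]
\end{thm}

\begin{proof}
We apply Lemma \ref{LEM:eigen} with $T=G_\hbar$, $t=\kappa$, $\beta=1/2$ and
\[
T^\delta=\frac1{2\pi}\int_\delta^{1/\delta}F_\hbar(w)\,dw,\qquad
t^\delta=\frac1{4\pi}\int_\delta^{1/\delta}\pi_w^2\,dw .
\]
Since $|F(y)-y^2/2|\le y^3/3$, Proposition \ref{PROP:symbol} and Lemma
\ref{LEM:calculus} show that $F_\hbar(w)\approx\pi_w^2/2$ and
$\trh F_\hbar(w)\to\frac12\int\pi_w^2$. By \eqref{EQ:fsum} and \eqref{EQ:large},
$\trh F_\hbar(w)$ and $d(F_\hbar(w),\pi_w^2/2)$ are bounded uniformly for
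$w\in[\delta,1/\delta]$ and $\hbar^2\le\delta$. Integrating in $w$, we obtain
$T^\delta\approx t^\delta$ and $\trh T^\delta\to\int t^\delta$.

To verify \eqref{EQ:remainder}, let $W=T-T^\delta$ and fix $\epsilon>0$. Take the
projection $P$ of Lemma \ref{LEM:trial} with $s=\epsilon\hbar^{-3}$, for which
$\sigma(P)^2\le C\epsilon^{-4/3}\hbar^4$. By \eqref{EQ:quadratic} and
\eqref{EQ:majorant},
\[
\trh\min(W,1)\le\trh P+\trh\Pp W
\le C_*\big(\epsilon+\epsilon^{-4/3}\delta^{1/2}+\delta^{3/2}\big)
\]
for small $\hbar$. Letting $\delta\to0$ and then $\epsilon\to0$ gives
\eqref{EQ:remainder}.

Thus $P_M(G)$ satisfies condition (b) of Theorem \ref{THM:general} with
$\Lambda=\{\kappa>y_0\}$. This set has measure one and is of the form in Remark
\ref{REM:radial}, with $\alpha=1$. Hence
\[
M\Delta(P_M(G))\to(2\pi)^{-6}\int_{\Lambda^c}\kappa\,dz=\frac{2N^2}{9\pi^2}.
\]
By condition (b), the quantity
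$M\sum_{k>M}\lambda_k(G)=(2\pi)^{-6}\trh P_M(G)^\perp G_\hbar$ has the same
limit. Proposition \ref{PROP:G} completes the proof.
\end{proof}

The same method applies to the static dielectric eigenpotentials of
\cite{WGG,GG}.

\begin{cor}\label{COR:static}
As $M\to\infty$,
\begin{align*}
\lambda_M(\Pi(0))&\sim16\pi\Big(\frac1{6\pi^2M}\int_X\rho^{3/4}dx\Big)^{4/3},\\
\Delta(P_M(\Pi(0)))&\sim\frac2{9\pi^2M}\int_X\rho^{3/4}dx\int_X\rho^{5/4}dx .
\end{align*}
\end{cor}

\begin{proof}
We apply Lemma \ref{LEM:eigen} with $T=\Pi_\hbar(0)$,
$T^\delta=\Pi_\hbar(\delta)$ and $t=\pi_0$. Here $\beta=3/4$ and
$y_0=16\pi(\frac{4\pi}3\int\rho^{3/4})^{4/3}$. By Proposition \ref{PROP:symbol},
only \eqref{EQ:remainder} has to be checked. With $\omega=\delta\hbar^{-2}$,
\[
0\le T-T^\delta=2\hbar^{-4}B^*\frac{\omega^2}{D(D^2+\omega^2)}B
\le\delta\hbar^{-6}B^*D^{-2}B .
\]
So $\lambda_k(T-T^\delta)\le C_*\delta(\hbar^3k)^{-2}$ by \eqref{EQ:order6}, and
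$\trh\min(T-T^\delta,1)\le C_*\delta^{1/2}$.

The first formula now follows from $\lambda_M(T)\to y_0$. For $P=P_M(\Pi(0))$ we
have $\sigma(P)^2\le\frac12\lambda_{M+1}(\Pi(0))=O(\hbar^4)$. The second formula
is therefore given by Theorem \ref{THM:general}(a) and Remark \ref{REM:radial}
with $\alpha=3/4$.
\end{proof}

Finally, in \cite{NG} one keeps the $M$ largest eigenvalues of $\Pi(\omega)$ at
each frequency separately. The error is then
\[
\Delta_M^{\rm dyn}:=\frac1{2\pi}\int_0^\infty\sum_{k>M}F(\lambda_k(\Pi(\omega)))\,d\omega .
\]
By \eqref{EQ:twosided} and Ky Fan's principle, no other frequency-dependent basis
of size $M$ does better.

\begin{cor}\label{COR:dynamic}
Let $I(r)=\int_X(\rho-r)_+^{3/4}dx$. Then
\[
\lim_{M\to\infty}M\Delta_M^{\rm dyn}=\frac{16}{27\pi^3}\int_0^\infty I(r)^2\,r^{-1/2}dr .
\]
\end{cor}

\begin{proof}
Fix $w>0$ and let $m_\hbar(y)=\trh\one(\Pi_\hbar(w)>y)$. By Proposition
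\ref{PROP:symbol} and Lemma \ref{LEM:calculus},
$m_\hbar(y)\to m(w,y):=|\{\pi_w>y\}|$ for all $y>0$. The functions $ym_\hbar(y)$
are uniformly bounded and vanish for $y>Cw^{-2}$. Hence
\[
(2\pi\hbar)^3\sum_{k>M}\lambda_k(F_\hbar(w))
=(1+O(\hbar^4))\int_0^\infty(m_\hbar(y)-1)_+\,y\,dy
\]
tends to $\int_0^\infty(m(w,y)-1)_+\,y\,dy$. The left hand side is at most
$\trh\Pp F_\hbar(w)$ with $P=P_M(\Pi(0))$, which has an integrable majorant in
$w$ by \eqref{EQ:quadratic} and \eqref{EQ:majorant}. Thus
\[
M\Delta_M^{\rm dyn}\to(2\pi)^{-7}\int_0^\infty\!\!\int_0^\infty(m(w,y)-1)_+\,y\,dy\,dw .
\]
We replace $w$ by $r=w^2y/(4\pi)$, so that $dw=(\pi/(ry))^{1/2}dr$. Then
$m(w,y)=(y_r/y)^{3/4}$ with $y_r^{3/4}=\frac{4\pi}3(16\pi)^{3/4}I(r)$. Since
\[
\int_0^{y_r}\big((y_r/y)^{3/4}-1\big)y^{1/2}dy=\tfrac23\,y_r^{3/2}
=\tfrac{2048}{27}\,\pi^{7/2}I(r)^2,
\]
the formula follows.
\end{proof}

\begin{rem}
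After division by $2/(9\pi^2)$, the constants in Corollary \ref{COR:dynamic},
Theorem \ref{THM:optimal} and Corollaries \ref{COR:static} and \ref{COR:pw} are
\[
\frac8{3\pi}\int_0^\infty I(r)^2r^{-1/2}dr\ \le\ N^2\ \le\
\int\rho^{3/4}\int\rho^{5/4}\ \le\ |X|\int\rho^2 ,
\]
the last one being finite only on a torus. The inequalities are those of
Minkowski, Cauchy--Schwarz and Chebyshev. As $\rho$ is continuous, all three are
strict unless $\rho$ is constant. For the hydrogenic density
$\rho=ce^{-a|x|}$, the error of the static eigenpotentials is asymptotically
$(16/15)^3\approx1.21$ times the optimal one.
\end{rem}

\section{The $GW$ self-energy}\label{SEC:GW}

In this section we show that the preceding estimates also give the plane-wave
error of the self-energy. Let $\psi$ be a real normalised eigenfunction of $h$,
occupied or not, and let $\mu\in(\eps_n,\eps_n+\gamma)$. We put
\[
L(\omega)=v^{1/2}\psi\,\frac{h-\mu}{(h-\mu)^2+\omega^2}\,\psi\,v^{1/2}.
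\]
With $q(y)=y/(1+y)$ as before, the screened interaction is
$v-v^{1/2}q(\Pi)v^{1/2}$. The expectation in $\psi$ of the correlation part of
the $G_0W_0$ self-energy at the energy $\mu$ is
\[
\Sigma=-\frac1\pi\int_0^\infty\Tr\big(L(\omega)\,q(\Pi(\omega))\big)\,d\omega .
\]
We denote by $\Sigma^K$ the same expression with $P^K\Pi P^K$ in place of $\Pi$.

\begin{thm}\label{THM:GW}
The integrals defining $\Sigma$ and $\Sigma^K$ converge absolutely, and
\[
\lim_{K\to\infty}K^3(\Sigma^K-\Sigma)=\frac83\int_X\rho\,\psi^2dx .
\]
\end{thm}

\begin{rem}
For constant $\rho$ on a torus the error is asymptotic to $4N/(9\pi^2M)$, in
agreement with \cite[(25)]{KKK}. The limit does not depend on $\mu$. Energies
outside the gap, for which the self-energy contains additional residue terms, are
not treated here.
\end{rem}

\begin{proof}[Proof of Theorem \ref{THM:GW}]
Let $\hbar=1/K$, $P=P^K$ and $L_\hbar(w)=\hbar^{-4}L(w\hbar^{-2})$. We first show
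that
\begin{equation}\label{EQ:L}
\begin{gathered}
\|L(\omega)\|\le C_*(1+\omega)^{-2},\qquad
\|L(\omega)\|_{S_2}^2\le C_*(1+\omega)^{-5/2},\\
\|L(\omega)\Pp\|_{S_2}^2\le C_*\hbar^4\omega^{-1/2},\qquad
L_\hbar(w)\approx l_w:=\frac{2\pi\psi(x)^2}{|\xi|^4/4+w^2}\quad(w>0).
\end{gathered}
\end{equation}
Write $L=L_++L_-$ by inserting $Q$ and $1-Q$. Then
$L_+=\tilde B^*\tilde D(\tilde D^2+\omega^2)^{-1}\tilde B$, where
$\tilde B=Q\psi v^{1/2}$ and $\tilde D$ is the restriction of $h-\mu$ to
$\Ran Q$, which has a positive lower bound. The operator
$\tilde D^{1/2}\tilde B$ is bounded, because $\psi\in H^2$ and hence
$\|\psi u\|_{H^1}\le C_*(\|u\|_{L^6}+\|\nabla u\|)$. This replaces the $f$-sum
rule. The remaining arguments for \eqref{EQ:large}, Lemma \ref{LEM:factor},
Proposition \ref{PROP:symbol} and the bound $\sigma(P^K)=O(\hbar^2)$ treat one
eigenfunction at a time. They apply to $\tilde B$ and $\tilde D$ with constants
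$C_*$, the shift from the eigenvalue of $\psi$ to $\mu$ adding a term
$O(\hbar^2)$ to the last display in the proof of Proposition \ref{PROP:symbol}.
This gives \eqref{EQ:L} for $L_+$.

The operator $L_-$ is a sum of $n$ rank one operators built on the vectors
$v^{1/2}(\psi\varphi_i)$, with coefficients $O((1+\omega)^{-2})$. Since
$\psi\varphi_i\in H^2$, we have $\|\Pp v^{1/2}(\psi\varphi_i)\|=O(\hbar^3)$. So
$L_-$ satisfies the three bounds in \eqref{EQ:L}, and
$\hbar^{-4}L_-(w\hbar^{-2})\approx0$. This proves \eqref{EQ:L}. Together with
Lemma \ref{LEM:basic} it gives the absolute convergence.

By the resolvent identity,
\[
q(\Pi)-q(P\Pi P)=(1+\Pi)^{-1}(\Pp\Pi+P\Pi\Pp)(1+P\Pi P)^{-1}.
\]
Since $\Pp(1+P\Pi P)^{-1}=\Pp$, we get
$\Sigma^K-\Sigma=\frac1\pi\int_0^\infty(\tau_1+\tau_2)\,d\omega$, where
\begin{align*}
\tau_1&=\Tr\Big(\big(L\Pp-L(1+\Pi)^{-1}\Pi\Pp\big)\,\Pp\Pi\,(1+P\Pi P)^{-1}\Big),\\
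\tau_2&=\Tr\big(\Pp L\,(1+\Pi)^{-1}\,P\Pi\Pp\big).
\end{align*}
In particular,
\[
|\tau_1|+|\tau_2|\le2\|L\Pp\|_{S_2}\|\Pi\Pp\|_{S_2}+\|L\|\,\|\Pi\Pp\|_{S_2}^2 .
\]
We set $\omega=w\hbar^{-2}$ and multiply $\tau_1$ and $\tau_2$ by
$(2\pi\hbar)^3\hbar^{-8}$. By \eqref{EQ:majorant} and \eqref{EQ:L} the results
are bounded by $C_*\min(w^{-1/2},w^{-5/2})$.

For fixed $w$ the norms of $\Pi$ and $L$ are $O(\hbar^4)$. So the rescaled
$\tau_1$ has the same limit as
$(2\pi\hbar)^3\Tr\big(L_\hbar(w)\Pp\Pi_\hbar(w)\big)$. By \eqref{EQ:blocks},
\eqref{EQ:L}, Lemma \ref{LEM:calculus} and polarisation, this limit is
$\int_{|\xi|>1}l_w\pi_w\,dz$. The rescaled $\tau_2$ tends to zero by the last
relation in \eqref{EQ:blocks}. Dominated convergence now yields
\[
(2\pi)^3K^3(\Sigma^K-\Sigma)\to\frac1\pi\int_0^\infty\!\!\int_{|\xi|>1}l_w\pi_w\,dz\,dw
=\int_{|\xi|>1}\frac{16\pi^2\rho\,\psi^2}{|\xi|^6}\,dz .
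\]
The right hand side equals $\frac{64\pi^3}3\int\rho\,\psi^2$, which proves the
theorem.
\end{proof}

\end{document}
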